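\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\DeclareMathOperator{\wdim}{Widim}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\numberwithin{equation}{section}

\title{Lowering mean topological dimension without markers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shi's theorem that two points of a dynamical system with the marker property can be separated by a factor of arbitrarily small mean dimension and zero relative mean dimension. The proof does not use the marker property, so the conclusion holds for every dynamical system, as Shi conjectured.
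\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{dynamical system} $(X,T)$ consists of a nonempty compact metrizable space $X$ and a homeomorphism $T$ of $X$. Its mean dimension, defined by Gromov \cite{Gro99} and developed by Lindenstrauss and Weiss \cite{LW00}, is the rate at which the dimension of the space of orbit segments grows with their length. We say that $(X,T)$ has the \emph{marker property} if for every $M\ge1$ some open set $U$ meets every orbit and is disjoint from $TU,\dots,T^{M-1}U$.

Lindenstrauss \cite{Lin99} showed that in an extension of an infinite minimal system, zero mean dimension implies that any two points are separated by factors of arbitrarily small entropy. The marker property is enough for this; see \cite{GLT16}. Shi found the following counterpart in positive mean dimension.

\begin{thm}[\cite{Shi24}, Theorem 1.2]\label{thm:shi}
Suppose that $(X,T)$ has the marker property and $\mdim(X,T)>0$. Given $\delta>0$ and distinct $z,z'\in X$, there is a factor map $\pi:(X,T)\to(Y,S)$ with
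\begin{equation}\label{eq:main}
\pi(z)\ne\pi(z'),\qquad \mdim(Y,S)<\delta,\qquad \mdim(\pi,T)=0.
\end{equation}
\end{thm}

The proof in \cite{Shi24}, the only earlier one we know, builds equivariant Voronoi tilings from the markers and encodes them in a factor. Near the ends of the tiles it then records the values of a map whose fibres have small width. That map comes from Tsukamoto's version \cite{Tsu22} of a lemma of Gromov \cite{Gro88}. We give a proof that needs neither the tilings nor the width lemma, and that uses neither hypothesis of Theorem \ref{thm:shi}.

\begin{thm}\label{thm:main}
Let $(X,T)$ be any dynamical system. Given $\delta>0$ and distinct $z,z'\in X$, there is a factor map $\pi:(X,T)\to(Y,S)$ satisfying \eqref{eq:main}.
\end{thm}

This contains Theorem \ref{thm:shi} and proves \cite[Conjecture 6.1]{Shi24}. The idea is to build a factor that remembers Birkhoff averages. Passing an observable through a low-pass filter keeps its Birkhoff averages, up to a vanishing error, and the filtered observable generates a factor of small mean dimension. If this is done for a dense sequence of observables, then all points of a fibre have asymptotically the same averages. The pigeonhole principle then shows that the fibres have zero mean dimension.

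Two consequences follow at once. The first frees \cite[Corollary 1.3]{Shi24} from the marker property, and the second proves \cite[Conjecture 6.2]{Shi24}.

\begin{cor}\label{cor:main}
Let $(X,T)$ be any dynamical system.
\begin{enumerate}
\item For every $\delta>0$, it is an inverse limit of systems $(Y_n,S_n)$, $n\ge1$, with $\mdim(Y_n,S_n)<n\delta$.
\item If $\mdim(X,T)>0$, then some factor map $\pi:(X,T)\to(Y,S)$ satisfies $\mdim(X,T)>\mdim(Y,S)+\mdim(\pi,T)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) we argue as in \cite{Shi24}. The pairs separated by a given factor map form an open subset of the second countable space $X\times X$. So countably many of the maps given by Theorem \ref{thm:main}, say $\pi_1,\pi_2,\dots$, separate all pairs of distinct points. Take $Y_n=(\pi_1,\dots,\pi_n)(X)$. For (2), apply the theorem with $\delta<\mdim(X,T)$.
\end{proof}

Thus the analogue of the Hurewicz inequality, first disproved by Tsukamoto \cite{Tsu22}, fails for some factor of every system of positive mean dimension. Huo, Ouyang, Shi and Tsukamoto \cite{HOST26} have shown that it becomes true when $\mdim(\pi,T)$ is replaced by the conditional metric mean dimension.

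Our tools have clear precedents. Band-limited signals and the sampling theorem were used in mean dimension theory by Gutman and Tsukamoto \cite{GT20} and by Gutman, Qiao and Tsukamoto \cite{GQT19}; Lemma \ref{lem:sampling} is a discrete form of that classical theorem. Jin, Qiao and Tu \cite{JQT21} used band-limited functions to embed every real flow in a product of flows of mean dimension one, which is close to Proposition \ref{prop:filter}(2). Proposition \ref{prop:fibre} is a relative version of the theorem of Lindenstrauss and Weiss \cite[Section 5]{LW00} that uniquely ergodic systems have zero mean dimension. The disjoint intervals in its proof are the Kolmogorov--Ostrand trick; see \cite[Section 2]{Mey26}. Taking a product of countably many factors with summable mean dimensions is as in \cite{Shi24}. What we add is the use of Birkhoff averages to link the filters to the fibres.

\subsection*{Organization of the paper}
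Section \ref{sec:prelim} fixes notation. Section \ref{sec:filter} constructs the factors, and Section \ref{sec:fibre} estimates the width of fibres. The two are combined in Section \ref{sec:proof} to prove Theorem \ref{thm:main}. Section \ref{sec:remarks} contains two remarks and a question.

\section{Preliminary}\label{sec:prelim}

\subsection{Mean dimension}
Fix a compatible metric $d$ on $X$, and put $d_n(x,x')=\max_{0\le i<n}d(T^ix,T^ix')$. A map is \emph{$(d_n,\epsilon)$-injective} if each of its fibres has $d_n$-diameter less than $\epsilon$. For a closed set $E\subset X$, let $\wdim_\epsilon(E,d_n)$ be the least dimension of a compact polyhedron that receives a continuous $(d_n,\epsilon)$-injective map from $E$. Then
$$
\mdim(X,T)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{\wdim_\epsilon(X,d_n)}{n}.
$$
We write $\sigma$ for the shift $(\sigma y)_n=y_{n+1}$. The only results on mean dimension that we quote are the following basic ones \cite[Sections 2 and 3]{LW00}.
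\begin{itemize}
\item[(M1)] If $(X,T)$ embeds equivariantly in a finite or countable product of systems $(X_j,T_j)$, then $\mdim(X,T)\le\sum_j\mdim(X_j,T_j)$.
\item[(M2)] $\mdim(X,T^M)=M\mdim(X,T)$ for every integer $M\ge1$.
\item[(M3)] $\mdim(D^\Z,\sigma)\le2$ for every closed disc $D\subset\C$.
\end{itemize}

\subsection{Relative mean dimension}
A \emph{factor map} $\pi:(X,T)\to(Y,S)$ is a continuous equivariant surjection. Its \emph{relative mean dimension} is
$$
\mdim(\pi,T)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac1n\sup_{y\in Y}\wdim_\epsilon(\pi^{-1}(y),d_n).
$$

\subsection{Observables}
Let $C(X)$ be the separable Banach space of continuous complex functions on $X$, with the supremum norm. For $f\in C(X)$ set
$$
A_nf=\frac1n\sum_{i=0}^{n-1}f\circ T^i,\qquad I_f(x)=(f(T^ix))_{i\in\Z}.
$$
The map $I_f$ is a factor map from $(X,T)$ onto $(I_f(X),\sigma)$. Cancelling common terms in the two sums gives
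\begin{equation}\label{eq:telescope}
\norm{A_n(f\circ T^k)-A_nf}\le\frac{2|k|}{n}\norm{f}\qquad(k\in\Z).
\end{equation}

\section{Band-limited factors}\label{sec:filter}

The goal of this section is the following statement.

\begin{prop}\label{prop:filter}
Let $(X,T)$ be a dynamical system and let $\eta>0$.
\begin{enumerate}
\item For every $f\in C(X)$ there is $g\in C(X)$ with $\mdim(I_g(X),\sigma)<\eta$ and $\norm{A_ng-A_nf}\to0$ as $n\to\infty$.
\item For distinct $z,z'\in X$ there is $g\in C(X)$ with $\mdim(I_g(X),\sigma)<\eta$ and $g(z)\ne g(z')$.
\end{enumerate}
\end{prop}

Let $\T=\R/\Z$ and $e_k(\theta)=e^{2\pi\sqrt{-1}k\theta}$. A smooth function $\psi$ on $\T$ has a Fourier expansion $\psi=\sum_k\hat\psi(k)e_k$ with $\sum_k|k||\hat\psi(k)|<\infty$. For $f\in C(X)$ define
$$
\psi(T)f=\sum_{k\in\Z}\hat\psi(k)\,f\circ T^k\in C(X).
$$
This is linear in $\psi$, and $e_n(T)f=f\circ T^n$. Multiplying absolutely convergent series shows that $(\beta\psi)(T)=\beta(T)\psi(T)$ for smooth $\beta$ and $\psi$.

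\begin{lem}\label{lem:sampling}
Let $M\ge2$ be an integer, and let $\psi$ be a smooth function supported in an open arc $J\subset\T$ of length $1/M$. If $f\in C(X)$ and $g=\psi(T)f$, then $\mdim(I_g(X),\sigma)\le2/M$.
\end{lem}

\begin{proof}
Fix $n\in\Z$. The arcs $J+l/M$, $0\le l<M$, are disjoint, so there is a smooth $1/M$-periodic function $\beta$ on $\T$ that agrees with $e_n$ on $\supp\psi$: multiply $e_n$ by a cutoff supported in $J$ and add up the $M$ translates. Then $e_n\psi=\beta\psi$, and $\hat\beta$ vanishes off $M\Z$. Hence
$$
g\circ T^n=(e_n\psi)(T)f=(\beta\psi)(T)f=\beta(T)g=\sum_{k\in\Z}\hat\beta(kM)\,g\circ T^{kM}.
$$
So each coordinate $y_n$ of a point $y\in I_g(X)$ is determined by $(y_{kM})_{k\in\Z}$. The map $y\mapsto(y_{kM})_{k\in\Z}$ therefore embeds $(I_g(X),\sigma^M)$ in $(D^\Z,\sigma)$, where $D$ is a closed disc containing $g(X)$. By (M1)--(M3), we get $M\mdim(I_g(X),\sigma)\le2$.
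\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:filter}]
Fix an integer $M\ge2$ with $2/M<\eta$. In both parts, the bound on mean dimension comes from Lemma \ref{lem:sampling}.

(1) Take a smooth $\psi$ supported in an open arc of length $1/M$, with $\psi(0)=1$, and let $g=\psi(T)f$. Since $\sum_k\hat\psi(k)=\psi(0)=1$, inequality \eqref{eq:telescope} gives
$$
\norm{A_ng-A_nf}\le\frac{2\norm{f}}{n}\sum_{k\in\Z}|k||\hat\psi(k)|\longrightarrow0.
$$

(2) Let $f=d(\cdot,z)$, and take a finite smooth partition of unity $(\psi_l)$ on $\T$ with each $\psi_l$ supported in an open arc of length $1/M$. Since $f=\sum_l\psi_l(T)f$ and $f(z)\ne f(z')$, one of the terms $g=\psi_l(T)f$ has $g(z)\ne g(z')$.
\end{proof}

\section{Width dimension of fibres}\label{sec:fibre}

For a factor map $\pi:(X,T)\to(Y,S)$ and $f\in C(X)$, put
$$
\omega_n(f)=\sup\{|A_nf(x)-A_nf(x')|:\pi(x)=\pi(x')\}.
$$

\begin{prop}\label{prop:fibre}
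If $\omega_n(f)\to0$ for every $f\in C(X)$, then $\mdim(\pi,T)=0$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$, and choose $p_1,\dots,p_r\in X$ such that every point of $X$ is within $\epsilon/4$ of one of them. Next fix $m\ge1$. Choose disjoint intervals $J_k=[a_k,b_k]\subset(\epsilon/4,\epsilon/2)$ with $a_k<b_k$, for $1\le k\le m$. Choose continuous functions $\chi_k:\R\to[0,1]$ with disjoint supports and $\chi_k=1$ on $J_k$. The functions
$$
f_k(x)=\sum_{j=1}^r\chi_k(d(x,p_j))
$$
are continuous and satisfy $f_1+\dots+f_m\le r$.

Let $\lambda_k(t)$ be the point of $J_k$ nearest to $t\in\R$, and define a continuous map into a cube by
$$
\Psi_{k,n}:X\to J_k^{\,nr},\qquad \Psi_{k,n}(x)=\big(\lambda_k(d(T^ix,p_j))\big)_{0\le i<n,\ 1\le j\le r}.
$$
This map is $(d_n,\epsilon)$-injective. Indeed, suppose $\Psi_{k,n}(x)=\Psi_{k,n}(x')$. For each $0\le i<n$, pick $j$ with $d(T^ix,p_j)\le\epsilon/4<a_k$. The common $(i,j)$-coordinate is then $a_k$, which forces $d(T^ix',p_j)\le a_k$. Thus $d_n(x,x')\le2a_k<\epsilon$.

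If the $(i,j)$-coordinate of $\Psi_{k,n}(x)$ is not an endpoint of $J_k$, then $\chi_k(d(T^ix,p_j))=1$. There are at most $nA_nf_k(x)$ such coordinates. Hence $\Psi_{k,n}(x)$ lies in a face of the cube of dimension at most $nA_nf_k(x)$.

Now let $y\in Y$ and $n\ge1$, and pick $x_0\in\pi^{-1}(y)$. Since $\sum_kA_nf_k(x_0)\le r$, some $k$ has $A_nf_k(x_0)\le r/m$. For this $k$ we have $A_nf_k\le r/m+\omega_n(f_k)$ on the whole fibre $\pi^{-1}(y)$. So $\Psi_{k,n}$ maps the fibre into the union of the faces of dimension at most $n(r/m+\omega_n(f_k))$, which is a compact polyhedron. It follows that
$$
\frac1n\sup_{y\in Y}\wdim_\epsilon(\pi^{-1}(y),d_n)\le\frac rm+\max_{1\le k\le m}\omega_n(f_k).
$$
Let $n\to\infty$, and then $m\to\infty$. As $r$ does not depend on $m$, the left side tends to $0$ for every $\epsilon>0$.
\end{proof}

\section{Lowering mean dimension of arbitrary systems}\label{sec:proof}

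\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(f_j)_{j\ge1}$ be dense in $C(X)$. Proposition \ref{prop:filter} provides $g_0,g_1,\ldots\in C(X)$ such that $\mdim(I_{g_j}(X),\sigma)<2^{-j-1}\delta$ for all $j\ge0$, and
$$
g_0(z)\ne g_0(z'),\qquad \lim_{n\to\infty}\norm{A_ng_j-A_nf_j}=0\quad(j\ge1).
$$
Let $\pi=(I_{g_j})_{j\ge0}$ and $Y=\pi(X)$, and let $S$ be the shift in every component. Then $\pi(z)\ne\pi(z')$, and $\mdim(Y,S)<\delta$ by (M1).

Each $A_ng_j$ is constant on the fibres of $\pi$. Hence, for $f\in C(X)$ and $j\ge1$,
$$
\omega_n(f)\le2\norm{A_nf-A_ng_j}\le2\norm{f-f_j}+2\norm{A_nf_j-A_ng_j}.
$$
So $\limsup_n\omega_n(f)\le2\inf_j\norm{f-f_j}=0$, and Proposition \ref{prop:fibre} gives $\mdim(\pi,T)=0$.
\end{proof}

\section{Remarks and problems}\label{sec:remarks}

The factor map just constructed is also injective on invariant probability measures. Indeed, for such a measure $\mu$ we have
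$$
\int(f_j-g_j)\,d\mu=\int(A_nf_j-A_ng_j)\,d\mu\longrightarrow0.
$$
So $\int f_j\,d\mu=\int g_j\,d\mu$, and the latter depends only on $\pi_*\mu$.

Under the marker property, Proposition \ref{prop:filter} can also be proved without Fourier series, by localizing in space instead of frequency. Let $U$ be as in the definition of that property, with $2/M<\eta$. If $g\in C(X)$ vanishes off $U$, then a sequence in $I_g(X)$ has at most $1+n/M$ nonzero entries among any $n$ consecutive ones. Projecting to long blocks of coordinates gives $\mdim(I_g(X),\sigma)\le2/M$. For (1), take a finite partition of unity $(\rho_a)$ with $\supp\rho_a\subset T^aU$. Then $g=\sum_a(\rho_af)\circ T^a$ vanishes off $U$, and $\norm{A_ng-A_nf}\to0$ by \eqref{eq:telescope}. For (2), choose $a$ with $T^az\in U$ and $h\in C(X)$ vanishing off $U$ with $h(T^az)\ne h(T^az')$. Then $g=h\circ T^a$ separates $z$ from $z'$, and $I_g(X)=I_h(X)$.

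The filters of Section \ref{sec:filter} rely on the dual group of $\Z$, and we do not know the answer to the following question.

\begin{prob}
Does Theorem \ref{thm:main} hold for all actions of countably infinite amenable groups on compact metrizable spaces?
\end{prob}

\end{document}
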